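\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=2.2cm,right=2.2cm,top=2.3cm,bottom=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bff}{\mathbf f}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Vorticity blow-up in cavity collapse]{Vorticity blow-up and prescribed circulation in cavity collapse for free-boundary Euler flow}
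\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which vorticity fields can accompany the collapse of a tubular cavity in three-dimensional incompressible free-boundary Euler flow, with or without surface tension. The cavity shrinks onto any smooth link, and neither symmetry nor smallness is assumed. A smooth set of Kelvin circulations is realized by such a solution if and only if the shrinking loops on the cavity wall carry no circulation. If the vorticity is not tangent to the wall, then it blows up in the solutions we construct:
$\|\omega(t)\|_{L^\infty}\sim C(T-t)^{-1/2}|\log(T-t)|^{1/4}$, with an explicit constant. The terminal velocity is then bounded but discontinuous along the link. If the vorticity is tangent to the wall, it stays bounded, and we compute the leading blow-up coefficient of its gradient. In both cases the singular angular profile can be prescribed. For every $k$, the $k$th derivative of the vorticity can be the first to blow up.
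\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{The equations and the main result}
An ideal fluid in a bounded moving domain $\Omega_t\subset\R^3$ is governed by
\begin{equation}\label{euler}
\begin{cases}
\partial_tv+(v\cdot\nabla)v+\nabla p=0,\quad \nabla\cdot v=0&\text{in }\Omega_t,\\
p=\sigma\cH,\quad \mathcal V=v\cdot n&\text{on }\partial\Omega_t.
\end{cases}
\end{equation}
The surface tension $\sigma\ge0$ is fixed, $n$ is the outward unit normal, $\cH=\dv_{\partial\Omega_t}n$, and $\mathcal V$ is the normal speed of the boundary. We write $\omega=\nabla\times v$.

Luo and Yang \cite{LY1} constructed irrotational axisymmetric solutions in which a cavity collapses onto a circle at a time $T$. Its radius is asymptotic to a multiple of
\[
\lambda(t)=(T-t)^{1/2}|\log(T-t)|^{-1/4}.
\]
In \cite{LY2} they added vorticity that reaches the cavity wall. There $\sigma>0$, the flow is axisymmetric without swirl, and the relative vorticity has the wall trace $\varepsilon\cos2\theta$ with $\varepsilon$ small. The vorticity stays bounded and $\|\nabla\omega\|_{L^\infty}\asymp1/\lambda$. We ask which vorticity fields are compatible with collapse, and what singularities they produce.

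Fix a smooth bounded domain $\Omega_*$ and a smooth link $\gamma\subset\Omega_*$, that is, a finite disjoint union of embedded closed curves. Let $s$ be arclength, $\tau=\gamma'$, and let $(e_1,e_2,\tau)$ be a smooth positive orthonormal frame. In a tube $\cU=\{r\le r_0\}$, where $r_0$ is any small radius, we use the coordinates
\[
x=\gamma(s)+re_r,\qquad e_r=\cos\theta\,e_1+\sin\theta\,e_2,\qquad e_\theta=\partial_\theta e_r,\qquad\theta\in\T=\R/2\pi\mathbb Z.
\]

Fluid particles are labelled by a compact manifold $M$. It is obtained from $\overline{\Omega_*}\setminus\gamma$ by taking $(S,\theta,s)$, with $S=r^2$, as smooth coordinates and attaching the tori $\partial_-M=\{S=0\}$. These tori label the cavity wall, and $\partial_+M=\partial\Omega_*$ labels the outer surface. The circles on which $S$ and $s$ are constant are called \emph{meridians}. Let $0\le\chi(S)\le1$ be smooth, equal to one for $S\le r_0^2/4$ and to zero for $S\ge r_0^2/2$. We give $M$ the volume form $\mu$ that is Euclidean outside $\cU$ and equals
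\[
\tfrac12\bigl(1-(1-\chi)\sqrt S\,\gamma''\cdot e_r\bigr)\,dS\,d\theta\,ds\quad\text{in }\cU.
\]
It is smooth on $M$ and gives each component of $\cU$ its Euclidean volume.

A \emph{smooth solution} is a family of embeddings $X(t,\cdot):M\to\R^3$, $t_0\le t<T$, smooth up to the boundary, such that $X^*dx=\mu$ and $v=\partial_tX\circ X^{-1}$ solves \eqref{euler}. By Kelvin's theorem,
\[
\partial_tX\cdot dX=\alpha+d\phi(t)
\]
for a time-independent one-form $\alpha$. We call $\alpha$ the \emph{circulation form}. It records the circulation of every material loop, and $d\alpha$ is the vorticity in labels. In $\cU$ write
\begin{equation}\label{Adef}
d\alpha=A_1\,d\theta\wedge ds+A_2\,ds\wedge dS+A_3\,dS\wedge d\theta,\qquad
w_\perp=A_1|_{S=0},\quad w_\parallel=2A_3|_{S=0}.
\end{equation}
Thus $w_\perp\equiv0$ exactly when the vorticity is tangent to the wall. We say that $X$ \emph{contracts the meridians} if $|\partial_\theta X|^2\le CS+o(1)$ uniformly in $\cU$ as $t\uparrow T$. All limits below are taken as $t\uparrow T$.

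\begin{theorem}\label{main}
Let $\sigma\ge0$, and let $\alpha$ be any smooth one-form on $M$. A smooth solution with circulation form $\alpha$ that contracts the meridians exists if and only if
\begin{equation}\label{circ}
\oint_{\{S=0,\ s=s_0\}}\alpha=0\qquad\text{for every }s_0.
\end{equation}
Suppose that \eqref{circ} holds. For every positive $e\in C^\infty(\gamma)$ and every $B_*\in C^\infty(\partial\Omega_*)$ with zero integral, the solution can be chosen with $T<\infty$ and with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The outer boundary converges smoothly to $\partial\Omega_*$. The wall is a graph $r=a(t,\theta,s)$, and
\[
a/\lambda\longrightarrow a_*(s):=2^{3/4}\bigl(e(s)/\pi\bigr)^{1/4}\quad\text{in }C^\infty(\T\times\gamma).
\]
On compact subsets of $\{S>0\}$, $X(t)$ converges smoothly to a diffeomorphism $X_*$ onto $\overline{\Omega_*}\setminus\gamma$ that is the identity outside $\cU$. The vorticity converges smoothly off $\gamma$ to the push-forward $\omega_*$ of $d\alpha$.
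\item In $\Omega_t\cap\cU$, uniformly in $t$ and up to the wall,
\begin{equation}\label{vort}
\omega=\frac{w_\perp(\theta,s)}{r}\,e_r+O(r^{-3/5}),\qquad\text{and}\qquad
\lambda\,\|\omega\|_{L^\infty(\Omega_t)}\longrightarrow\max_{\T\times\gamma}\frac{|w_\perp|}{a_*}.
\end{equation}
In particular, the vorticity blows up unless it is tangent to the wall.
\item If $w_\perp\equiv0$, then $\omega$ stays bounded,
\begin{equation}\label{grad}
\omega=w_\parallel(\theta,s)\,\tau+O(r^{2/5}),\qquad\text{and}\qquad
\lambda\,\|\nabla\omega\|_{L^\infty(\Omega_t)}\longrightarrow\max_{\T\times\gamma}\frac{|\partial_\theta w_\parallel|}{a_*}.
\end{equation}
The expansions in \eqref{vort} and \eqref{grad} also hold for $\omega_*$.
\item There is a bounded field $V_*$, smooth on $\overline{\Omega_*}\setminus\gamma$, with $\dv V_*=0$, $\nabla\times V_*=\omega_*$ and normal component $B_*$ on $\partial\Omega_*$, such that
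\begin{equation}\label{energy}
\tfrac12\mathbf 1_{\Omega_t}|v|^2\,dx\rightharpoonup\tfrac12\mathbf 1_{\Omega_*}|V_*|^2\,dx+e(s)\,ds|_\gamma
\end{equation}
as measures. The limits $V^0(\theta,s)=\lim_{r\downarrow0}V_*(\gamma(s)+re_r)$ exist and satisfy $\partial_\theta V^0=w_\perp\tau$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item A smooth function occurs as the profile $w_\perp$ in \eqref{vort} if and only if its mean in $\theta$ vanishes for every $s$. Every smooth function occurs as the profile $w_\parallel$ in \eqref{grad}.
\item For every integer $k\ge0$ there is a solution as in Theorem~\ref{main} for which $\nabla^i\omega$ is uniformly bounded for all $i<k$ and $\|\nabla^k\omega\|_{L^\infty}\asymp1/\lambda$.
\item If the data, including the normal frame, are axisymmetric, the solution can be chosen axisymmetric. If they are also invariant under reflection in the planes through the axis, it can be chosen without swirl.
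\end{enumerate}
\end{corollary}

\begin{remark}
Take a circle in a solid of revolution, $e$ constant, $B_*=0$ and $\alpha=\varepsilon\chi S\cos2\theta\,d\theta$. This gives flows of the type found in \cite[Theorem~1.1]{LY2}, now for every $\varepsilon$ and every $\sigma\ge0$, and with an exact constant in the gradient rate. The normalizations differ: the wall trace is prescribed in the polar angle at time $T$ here, and at time $t_0$ there. Bounded vorticity is the exceptional case, since $w_\perp\not\equiv0$ holds on an open dense subset of the forms satisfying \eqref{circ}. For axisymmetric flow, it holds as soon as the angular momentum about the axis is not constant on the wall.
\end{remark}

\begin{remark}
The choice of $\mu$ loses no generality. Every fluid domain diffeomorphic to $M$, with volume $|\Omega_*|$, is a volume-preserving image of $M$ \cite{Mo,DM}. Hence every smooth fluid state on such a domain whose wall meridians have zero circulation has a collapsing state in its isovortical class. We do not prove uniqueness or stability of these solutions, and we make no claim about collapses that do not contract the meridians in the sense above.
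\end{remark}

\subsection{Related work}
The closest results are \cite{LY1,LY2}. The radius law and the concentration of energy on a circle were proved in \cite{LY1}. The coordinate $S$, which is $r^2-a^2$ to leading order, and the loss of continuity caused by a transported wall trace come from \cite{LY2}. We use these ideas but none of the estimates of those papers.

The leading dynamics is known at the formal level. Our flux equation \eqref{flux} is a version, for a closed curve, of the slender-body equation studied by Eggers, Fontelos, Leppinen and Snoeijer \cite{EFLS}. The nonzero modes of \eqref{wall} are the shape vibrations described by Schmidt, Keim, Zhang and Nagel \cite{SKZN}.

Doubly exponential growth of the vorticity gradient was obtained in a disk by Kiselev and \v Sver\'ak \cite{KS}, and with a capillary free surface by Hu, Luo and Yao \cite{HLY}. In splash singularities \cite{CCFGG,CS} the surface touches itself while the flow remains regular. Vorticity blow-up from smooth data without a boundary was established recently; see \cite{OA,ABC}. The blow-up in \eqref{vort} has a different cause. The vorticity flux through each part of the wall is conserved while its area tends to zero. In particular, $\int^T\|\omega\|_{L^\infty}dt$ is finite.

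\subsection{Proof strategy}
We reverse time and construct a cavity that opens from $\gamma$. Solving away from the singular time near an approximate solution is a familiar strategy; see \cite{Me}.

\step{Step 1. Model problems.}
A line source on $\gamma$ satisfies a nonlocal equation whose corrections decay only logarithmically. We solve it exactly after a harmless frequency cutoff. All other effects are smaller by a power of the radius.

\step{Step 2. An error of infinite order.}
A label map that is smooth in $S$ before collapse has a singular limit, and this limit acts back on the cavity through the pressure. An expansion order by order is therefore not triangular. We instead take the error terms as unknowns. One round of corrections gains a power of the radius and loses a fixed number of derivatives. Smoothing at a frequency equal to a small negative power of the radius repairs the loss. A single fixed point then gives an error that vanishes to infinite order at the singular time.

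\step{Step 3. Removal of the error.}
We use Lindblad's form of the linearized equations and his commutation with Lie derivatives \cite{L1,L2}, with surface tension included. The Taylor sign condition holds on the whole boundary, and the energy grows only at the rate $C/t$. The resulting polynomial losses are absorbed by a Nash--Moser iteration that tolerates a loss proportional to the order, as in \cite{LZ}.

\step{Step 4. Terminal limits.}
The asymptotics of $dX$ and Kelvin's theorem give the vorticity. The energy bound gives the necessity of \eqref{circ}.

\step{Organization of the paper.}
Sections~\ref{s2}--\ref{s5} carry out these four steps in order.

\section{Geometry and model problems}\label{s2}
\subsection{Weighted derivatives}
From now on time is reversed, so that the cavity opens at $t=0$. We work on $0<t\le t_1$ with $t_1$ small, write a dot for $\partial_t$, and put
\[
\ell=\log(1/t),\qquad\lambda=t^{1/2}\ell^{-1/4},\qquad\rho=(S+\lambda^2)^{1/2}.
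\]
Here $S$ is extended smoothly to $M$ with $S>r_0^2$ outside $\cU$. Note that $t\dot\lambda\asymp\lambda$ and $t=\lambda^2\ell^{1/2}$. Fix a smooth cutoff $\zeta$ equal to one on $[0,1]$ and to zero on $[2,\infty)$.

Let $\cD$ stand for any of $t\partial_t$, $\rho^2\partial_S$, $\partial_\theta$, $\partial_s$ in $\cU$, and for $t\partial_t$ or any Cartesian derivative where $S\ge r_0^2/8$. For a weight $w$, we write
\[
f\in\cO(w)\qquad\text{if}\quad|\cD^If|\le C_Iw\ \text{ for every }I.
\]
Vectors in $\R^3$ are measured by their Cartesian components. For functions of $(t,x)$ we use the same notation, with $r\partial_r$ in place of $\rho^2\partial_S$ and with $t\partial_t$ taken at fixed $x$. An exponent $b-$ means every exponent smaller than $b$. A function is \emph{flat} if it belongs to $\cO(t^N)$ for every $N$. Equivalently, its extension by zero to $t\le0$ is smooth.

Every $\cO$ estimate in Sections~\ref{s2} and~\ref{s3} has a \emph{fixed loss}: the constant of order $|I|$ in the conclusion depends only on the constants of order at most $|I|+d$ in the hypotheses, where $d$ is independent of $I$.

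The next lemma integrates in time without creating a singularity at $S=0$. For $F$ defined on $(0,t_1]\times\cU$, suppress $\theta,s$ and set
\[
\mathcal TF(t,S)=\int_0^tF(t',0)\frac{dt'}{t'}-\int_t^{t_1}\bigl(F(t',S)-F(t',0)\bigr)\frac{dt'}{t'}.
\]

\begin{lemma}\label{integ}
If $F\in\cO(\lambda^{7/5}\rho^{-j})$ with $j\in\{0,1\}$, then $t\partial_t\mathcal TF=F$ and $\mathcal TF\in\cO(\rho^{7/5-j})$.
\end{lemma}
\begin{proof}
Put $b=7/5-j\in(0,2)$, and let $\lambda',\rho'$ be the weights at time $t'$. We have $dt'/t'\asymp d\lambda'/\lambda'$, so the first integral is $O(\lambda^b)$. In the second integral, the times with $\lambda'\le\rho$ have $\rho'\asymp\rho$. Estimating the two terms separately there gives $O(\rho^b)$. For $\lambda'\ge\rho$ the difference is at most $CS\lambda'^{\,b-2}$, which also integrates to $O(\rho^b)$. For $i\ge1$ we have $\partial_S^i\mathcal TF=-\int_t^{t_1}\partial_S^iF\,dt'/t'$, and the same splitting gives $O(\rho^{b-2i})$. Finally, $\partial_\theta$ and $\partial_s$ commute with $\mathcal T$, and time derivatives are given by $F$.
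\end{proof}

\subsection{The Poisson equation and the line potential}
Let $Z$ denote any of $r\partial_r,\partial_\theta,\partial_s$. These are smooth vector fields on the Euclidean tube, tangent to $\gamma$. Let $1<p<\infty$, let $f$ be smooth on $\overline{\Omega_*}\setminus\gamma$, and suppose that $Z^If\in L^p(\cU)$ for all $I$. Let $\varphi\in W^{2,p}(\Omega_*)$ solve $\Delta\varphi=f$, either with smooth Dirichlet data or with compatible smooth Neumann data and zero mean.

\begin{lemma}\label{poisson}
One has $\varphi\in\cO(1)$. If $p<2$, then $\varphi-\varphi(\gamma(s))\in\cO(r^{2-2/p})$. If $p>2$, then $\nabla\varphi$ is continuous. The bounds are linear in the norms of the data.
\end{lemma}
\begin{proof}
Away from $\gamma$ this is standard elliptic regularity. Near $\gamma$, commutators of $\Delta$ with the fields $Z$ are second order operators with smooth coefficients. The interior $W^{2,p}$ estimate and induction give $Z^I\varphi\in W^{2,p}$ for all $I$. Using one more derivative in $s$, we see that $Z^I\varphi$ is bounded in $W^{2,p}$ of the normal discs, uniformly in $s$. The assertions follow from the Sobolev embeddings in two dimensions.
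\end{proof}

Let $\mathsf G>0$ be the Dirichlet Green function of $-\Delta$ on $\Omega_*$. For a function $q$ on $\gamma$, define
\[
\cG[q](x)=-2\pi\int_\gamma\mathsf G(x,\gamma(s'))\,q(s')\,ds'.
\]

\begin{lemma}\label{line}
There is a linear operator $K$ on $C^\infty(\gamma)$, with fixed loss, such that
\begin{equation}\label{Gexp}
\cG[q]=q\log r+Kq+\cO(r^{1-}).
\end{equation}
For a small fixed $\eta_0>0$, the operator $K_t=K\zeta(t^{\eta_0}|\partial_s|)$ has norm at most $\ell/16$ on $L^\infty(\gamma)$. Its iterated commutators with $\partial_s$ and $t\partial_t$ have norms $O(\ell)$. If $q\in\cO(1)$, then $(K-K_t)q\in\cO(\lambda)$.
\end{lemma}
\begin{proof}
The distributional Laplacian of $\chi(r^2)q\log r$ is $2\pi q\,ds|_\gamma$ plus a function in $\cO(r^{-1})$. Lemma~\ref{poisson}, applied to $\cG[q]-\chi q\log r$ for every $p<2$, gives \eqref{Gexp}. Letting $x\to\gamma(s)$ in $\cG[q](x)-q(s)\cG[1](x)$, we find
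\[
Kq(s)=q(s)\,K1(s)+2\pi\int_\gamma\mathsf G(\gamma(s),\gamma(s'))\bigl(q(s)-q(s')\bigr)\,ds'.
\]
The kernel and all its derivatives along $\partial_s+\partial_{s'}$ are $O(|\gamma(s)-\gamma(s')|^{-1})$. By Bernstein's inequality, the increment of $\zeta(t^{\eta_0}|\partial_s|)q$ over a distance $z$ is at most $C\|q\|_\infty\min\{1,t^{-\eta_0}z\}$. Hence $\|K_t\|\le C(1+\eta_0\ell)$ with $C$ independent of $\eta_0$. The commutators are estimated in the same way. The last assertion holds because the cutoff changes $q$ by $O(t^{j\eta_0})$ at the cost of $j$ derivatives.
\end{proof}

\subsection{The flux equation and the wall system}
A line source of strength $q_0$ opens a cavity of squared radius $m_0=2\int_0^tq_0\,dt'$. Put $\Lambda=-\frac12\log m_0$ and $c=(2e/\pi)^{1/2}$, so that $a_*^2=2c$. Bernoulli's law on the wall leads to
\begin{equation}\label{flux}
(\Lambda-K_t)\dot q_0=\frac{q_0^2}{2m_0}.
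\end{equation}

\begin{lemma}\label{fluxlem}
For small $t_1$, equation \eqref{flux} has a solution on $(0,t_1]\times\gamma$ with
\begin{equation}\label{q0}
2\ell^{3/2}t\dot q_0-c,\qquad\ell^{1/2}q_0-c,\qquad\lambda^{-2}m_0-2c\quad\in\ \cO(\ell^{-1/2}).
\end{equation}
\end{lemma}
\begin{proof}
Write $t\dot q_0=\ell^{-3/2}(c/2+\nu)$ and consider the unit ball of the norm $\|\nu\|=\sup\ell^{1/2}|\nu|$. Then
\[
q_0=c\ell^{-1/2}+\int_\ell^\infty\ell'^{-3/2}\nu\,d\ell',\qquad
m_0=2tq_0-2\int_0^tt'\dot q_0\,dt'=2tq_0\bigl(1+O(\ell^{-1})\bigr),
\]
and $2\Lambda/\ell=1+O(\ell^{-1}\log\ell)$. Multiplying \eqref{flux} by $2t\ell^{1/2}$ turns it into
\[
\nu=\tfrac12\ell^{1/2}\int_\ell^\infty\ell'^{-3/2}\nu\,d\ell'+\frac2\ell K_t\nu+\mathcal R(\nu),\qquad\mathcal R(\nu)=O(\ell^{-1}\log\ell).
\]
The two linear operators have norms at most $1/2$ and $1/8$. The norm and the Lipschitz constant of $\mathcal R$ tend to zero with $t_1$. Thus the right side is a contraction of the ball with constant $3/4$.

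Apply $\partial_\ell^i\partial_s^j$ to the Picard iteration. The terms containing $\partial_\ell^i\partial_s^j\nu$ again have total norm at most $3/4$. All other terms are bounded by lower derivatives of $\nu$, by the commutator bounds in Lemma~\ref{line}. Induction gives $\nu\in\cO(\ell^{-1/2})$, and \eqref{q0} follows.
\end{proof}

By \eqref{q0},
\begin{equation}\label{cdef}
\frac{tq_0}{m_0}=\frac12+\cO(\ell^{-1/2}),\qquad
\fc:=\frac{q_0^2}{2m_0^2}-\frac{\dot q_0}{2m_0}=\frac1{t^2}\Bigl(\frac18+\cO(\ell^{-1/2})\Bigr).
\end{equation}
In particular, $\fc>0$ and $\dot\fc<0$. Perturbations of the wall will be governed by the following system on $(0,t_1]\times\T\times\gamma$:
\begin{equation}\label{wall}
\begin{aligned}
\dot m_1&=2q_1-2|\partial_\theta|\psi+b_1,\\
\dot\psi-(\Lambda-K_t)\dot q_1+\frac{q_0}{m_0}q_1-\fc\,m_1+\frac{q_0b_1}{2m_0}&=\frac{b_2}t.
\end{aligned}
\end{equation}
Here $q_1$ is independent of $\theta$, and $\psi$ has zero mean in $\theta$.

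\begin{lemma}\label{walllem}
For $b_1,b_2\in\cO(\lambda^{3/5})$, system \eqref{wall} has a solution, linear in $(b_1,b_2)$, with $m_1/t$, $q_1$, $\psi\in\cO(\lambda^{3/5})$.
\end{lemma}
\begin{proof}
Denote means in $\theta$ by a bar. Put $y=t\dot q_1$, and recover $q_1$ and $\bar m_1$ by integration from $t=0$. The mean of the second equation reads
\[
y=\Lambda^{-1}\Bigl(K_ty+\frac{tq_0}{m_0}q_1-t\fc\,\bar m_1+\frac{tq_0\bar b_1}{2m_0}-\bar b_2\Bigr).
\]
In the norm $\sup\lambda^{-3/5}|y|$, the first term has operator norm at most $1/4$, and the other terms in $y$ have norm $O(1/\ell)$. This is a contraction. Derivatives are treated as in Lemma~\ref{fluxlem}.

At fixed $s$, the Fourier coefficients with index $j\ne0$ satisfy $\dot m_j=-2|j|\psi_j+f_j$ and $\dot\psi_j=\fc m_j+g_j/t$, where $f,g\in\cO(\lambda^{3/5})$. For $E_j=2|j||\psi_j|^2+\fc|m_j|^2$, the cross terms cancel and $\dot\fc<0$. Thus
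\[
\frac d{dt}E_j^{1/2}\le\frac Ct\bigl(|f_j|+|j|^{1/2}|g_j|\bigr).
\]
Solving with zero data at times tending to zero gives a solution with the required bound. Differentiation in $s$ adds sources of the form $(\partial_s\fc)m_j$, so each $s$ derivative costs at most half a $\theta$ derivative. By the equations, each $t\partial_t$ costs at most one $\theta$ derivative. The total loss is therefore fixed.
\end{proof}

\section{An approximate solution with flat error}\label{s3}
Assume \eqref{circ}. After subtracting an exact form, we may suppose that the $d\theta$ component of $\alpha$ vanishes at $S=0$. Put $\varrho=(S+m_0)^{1/2}$, so that $\varrho\asymp\rho$.

\begin{proposition}\label{approx}
For small $t$ there are embeddings $\bar X(t,\cdot):M\to\R^3$ and a function $\bar\phi$ such that
\begin{equation}\label{flaterr}
\dot{\bar X}\cdot d\bar X-\alpha-d\bar\phi,\qquad\bar X^*dx-\mu,\qquad
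\bigl(\dot{\bar\phi}-\tfrac12|\dot{\bar X}|^2+\sigma\cH\bigr)\big|_{\partial M}
\end{equation}
are flat. Moreover, $t\dot{\bar X}\in\cO(\lambda)$, and near $\partial_-M$ the tubular coordinates of $\bar X$ are
\begin{equation}\label{coords}
\varrho\,\bigl(1+\cO(\rho^{2/5})\bigr),\qquad\theta+\cO(\rho^{2/5}),\qquad s+\cO(\rho^{7/5}).
\end{equation}
\end{proposition}

\subsection{The ansatz}
The unknown is a collection of sources $\bff=(F^1,F^2,F^3,F^4,G,b_+,b_1,b_2)$. They are defined for $0<t\le t_1$, with the following domains and weights:
\[
\begin{array}{c|cccccc}
&F^1,F^2&F^3&F^4&G&b_+&b_1,b_2\\\hline
\text{domain}&\cU&\cU&\{S\ge r_0^2/8\}&M&\partial_+M&\partial_-M\\
\text{weight}&\lambda^{7/5}\rho^{-1}&\lambda^{7/5}&\lambda^{7/5}&\lambda^{4/5}\rho^{-2}&\lambda^{4/5}&\lambda^{3/5}
\end{array}
\]
The source $F^4$ takes values in $\R^3$, and the others are scalar. Let $\|\bff\|_k$ be the supremum of the $\cD$ derivatives of order at most $k$ of the components divided by their weights. We assume that all these norms are finite and that $\|\bff\|_d\le R$. Here $d$ covers the fixed losses below, and $R$ is small.

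\step{The position.}
Let $(m_1,q_1,\psi)$ be given by Lemma~\ref{walllem}, and put
\[
m=m_0+m_1,\quad q=q_0+q_1,\quad W^i=\mathcal TF^i\ \ (i=1,2,3),\quad\xi=\int_0^tF^4\,\frac{dt'}{t'}.
\]
Then $W^1,W^2\in\cO(\rho^{2/5})$, $W^3\in\cO(\rho^{7/5})$ and $\xi\in\cO(\lambda^{7/5})$. Let $\hat X$ be the identity outside $\cU$. In $\cU$, let it have the coordinates
\[
(r^2,\theta,s)\circ\hat X=\bigl(S+\chi(m+SW^1),\ \theta+\chi W^2,\ s+\chi W^3\bigr).
\]
Set $X=\hat X+(1-\chi)\xi$.

Use the coordinates $(\log(S+\chi m_0),\theta,s)$ in the source and $(\log r^2,\theta,s)$ in the target. In these coordinates $\hat X$ is $C^1$ close to the identity, on a uniformly Lipschitz domain, if $R$ and $t_1$ are small. Hence $\hat X$ and $X$ are embeddings. The image of $\hat X$ is the part of $\overline{\Omega_*}$ outside a graph $r=a(t,\theta,s)$ with $\log(a/\lambda)\in\cO(1)$. Both maps satisfy \eqref{coords} and $t\dot{\hat X},t\dot X\in\cO(\lambda)$. As $t\to0$ they converge on $\{S>0\}$ to a diffeomorphism onto $\overline{\Omega_*}\setminus\gamma$.

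Composition with $\hat X$ identifies the two meanings of $\cO$, with $r\asymp\rho$. Differentiating \eqref{coords} shows that the differential of any map satisfying it acts by
\begin{equation}\label{frame}
\bigl(2\varrho\,\partial_S,\ \varrho^{-1}\partial_\theta,\ \partial_s\bigr)\longmapsto(e_r,e_\theta,\tau)+\cO(\rho^{2/5}).
\end{equation}

\step{The labels.}
We adjust the volume by Moser's method \cite{Mo}. Write $X^*dx=(1+h)\mu$. Then $1+h$ is bounded away from zero, $h\in\cO(\rho^{2/5})$ and $t\dot h\in\cO(\lambda/\rho)$. At $t=0$, the function $h$ is supported in $\operatorname{supp}\chi$ and has zero integral over each component of $\cU$.

Multiply $h$ by a fixed cutoff that equals one on $\operatorname{supp}\chi$ and is supported in $S<r_0^2$. In each component of $\cU$, subtract a multiple of a fixed bump function, supported in $r_0^2/4<S<r_0^2$, to restore zero integral. These multiples belong to $\cO(\lambda)$. Call the result $\tilde h$, so that $\tilde h=h$ at $t=0$.

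Solve $\dv_\mu J=\tilde h$ as follows. Integrate in $S$ from the wall and multiply by $\chi$. The remaining error has zero integral and compact support in each component of the shell $r_0^2/8<S<r_0^2$. Remove it with Bogovskii's right inverse of the divergence \cite{Bo}, which has fixed loss and preserves compact support. Near the wall,
\[
J=Sj\,\partial_S,\qquad j=\int_0^1\tilde h(t,uS)\,du\in\cO(\rho^{2/5}),\qquad t\partial_tj\in\cO(\lambda/\rho).
\]
Let $\Psi_t$ be the flow of $-J/(1+u\tilde h)$ from $u=0$ to $u=1$. Then
\begin{equation}\label{moser}
\Psi_t^*\bigl((1+\tilde h)\mu\bigr)=\mu.
\end{equation}
The map $\Psi_t$ is the identity outside $\cU$. Near the wall it fixes $(\theta,s)$ and multiplies $S$ by $1+\cO(\rho^{2/5})$. Differentiating the flow shows that $\hat X\circ\Psi_t$ satisfies \eqref{coords}, and that $t\partial_t(\hat X\circ\Psi_t)\in\cO(\lambda)$.

\step{The rotational field.}
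Let $\beta(t)$ be the push-forward of $\alpha$ by $\hat X\circ\Psi_t$, identified with a vector field. Let $\beta_*$ be its limit at $t=0$. The $d\theta$ component of $\alpha$ is $O(S)$, so \eqref{frame} gives
\begin{equation}\label{beta}
\beta,\ \beta_*=f_0(\theta,s)\,\tau+\cO(r^{2/5}),\qquad f_0=\alpha(\partial_s)|_{S=0}.
\end{equation}
The one-form $\beta$ is transported by a velocity in $\cO(\lambda/t)$. Thus $t\partial_t\beta\in\cO(\lambda/r)$ at fixed $x$. We integrate this from $t=0$ where $r\ge C\lambda$, and use \eqref{beta} where $r\le C\lambda$. The result is
\begin{equation}\label{betadiff}
\beta-\beta_*\in\cO(\lambda/r).
\end{equation}
Since $\dv(f_0\tau)\in\cO(1)$, we have $\dv\beta_*\in\cO(r^{-3/5})$. Solve a Neumann problem for $\varphi_*$ so that
\[
V_*=\beta_*+\nabla\varphi_*
\]
is divergence free and has normal component $B_*$. Lemma~\ref{poisson} applies for all $p\le3$. It shows that $\nabla\varphi_*$ is continuous and that $\varphi_*-\varphi_*(\gamma(s))\in\cO(r^{1-})$. In particular, $V_*\in\cO(r^{0-})$.

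\step{The potential.}
Extend $G\circ\hat X^{-1}$ into the cavity by Seeley's reflection \cite{Se} in the variable $\log(r/a)$, with support in $r\ge a/2$. Let $\varphi$ solve Poisson's equation on $\Omega_*$ with this source and with boundary value $\int_0^tb_+\,dt'/t'$. The derivatives $(t\partial_t)^iZ^I$ of the source have $L^p$ norms $O(\lambda^{4/5+2/p-2})$. Taking $p$ close to one in Lemma~\ref{poisson} gives $\varphi\in\cO(\lambda^{4/5-})$. Extend $\psi$ by
\[
P\psi=\sum_{j\ne0}\psi_j(t,s)\,(m_0/\varrho^2)^{|j|/2}e^{ij\theta}\in\cO(\lambda^{8/5}\rho^{-1}).
\]
Finally, define $\phi$ and $u:M\to\R^3$ by
\begin{equation}\label{phi}
\phi=(\varphi_*+\cG[q]+\varphi)\circ\hat X+\chi P\psi,\qquad u\cdot dX=\hat X^*\beta+d\phi.
\end{equation}

\subsection{The error terms}
Let $Y=d(r^2)(u)$, $Y_0=Y|_{S=0}$ and $\mathcal B=\dot\phi-\frac12|u|^2+\sigma\cH$. The differentials of the coordinates are evaluated at $\hat X$. Divergence and curvature are computed through $X$. The error of the ansatz is
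\[
\mathcal E(\bff)=\Bigl(t\dot W^1-t\frac{Y-Y_0}S,\ t\dot W^2-t\,d\theta(u),\ t\dot W^3-t\,ds(u),\ t\dot\xi-tu,\ \dv u,\ t\mathcal B|_{\partial_+M},\ \dot m-Y_0,\ t\mathcal B|_{\partial_-M}\Bigr).
\]
Its components have the same domains as those of $\bff$. Put $\mathcal N(\bff)=\bff-\mathcal E(\bff)$.

\begin{lemma}\label{gain}
There are increasing functions $C_k$ such that $\|\lambda^{-1/6}\mathcal N(\bff)\|_k\le C_k(\|\bff\|_{k+d})$ for all $k\ge0$.
\end{lemma}
\begin{proof}
We show that every component of $\mathcal N$ is smaller than its weight by a factor $\lambda^{1/5-}$.

\step{Step 1. The velocity.}
The difference $X-\hat X$ belongs to $\cO(\lambda^{7/5})$ and is supported in $S\ge r_0^2/4$. Therefore
\begin{equation}\label{u}
u=\bigl(V_*+\nabla\cG[q]+\nabla\varphi+\beta-\beta_*\bigr)\circ\hat X+\nabla(\chi P\psi)+\cO(\lambda^{7/5}),
\end{equation}
where the last term has the same support. In $\cU$, \eqref{Gexp} and \eqref{betadiff} give
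\begin{equation}\label{u2}
u=\frac qr\,e_r+\nabla(\chi P\psi)+\cO(\lambda^{-1/5-})=\frac{q_0}r\,e_r+\cO(\lambda^{-2/5}).
\end{equation}
Here $r$ and $e_r$ are evaluated at $\hat X$. The functions $q,q_0$ may be evaluated at the label $s$, since $W^3/r\in\cO(\rho^{2/5})$.

\step{Step 2. The transport equations.}
Since $d\theta(e_r)=ds(e_r)=0$, \eqref{u2} gives $d\theta(u)\in\cO(\lambda^{-2/5}\rho^{-1})$ and $ds(u)\in\cO(\lambda^{-2/5})$. Also $Y-2q_0\in\cO(\lambda^{-2/5}\rho)$, and hence
\[
(Y-Y_0)/S\in\cO(\lambda^{-2/5}\rho^{-1}).
\]
For $S\ge\lambda^2$ this is immediate. For $S\le\lambda^2$, write the quotient as an average of $\partial_SY$. Away from the wall, $u\in\cO(1)$. Since $t\lambda^{-2/5}\in\cO(\lambda^{8/5-})$, the first four components have the claimed gain.

\step{Step 3. The divergence and the outer surface.}
The function $P\psi$ is harmonic in the polar coordinates $(\varrho,\theta)$. By \eqref{frame}, the metric induced by $\hat X$ differs from $d\varrho^2+\varrho^2d\theta^2+ds^2$ by a relative error in $\cO(\rho^{2/5})$. Thus
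\[
\Delta(\chi P\psi)\in\cO(\lambda^{8/5}\rho^{-1}\rho^{2/5-2})\subset\cO(\lambda\rho^{-2}).
\]
The fields $V_*$ and $\nabla\cG[q]$ are divergence free off $\gamma$. So \eqref{u} and \eqref{betadiff} give $\dv u=G+\cO(\lambda\rho^{-2})$. On $\partial_+M$ we have $t\dot\phi=b_+$ and $u,\cH\in\cO(1)$. Hence $t\mathcal B=b_++\cO(t)$ there.

\step{Step 4. The wall.}
At $S=0$ we have $r^2=m$ and $4\varrho^2\partial_SP\psi=-2|\partial_\theta|\psi$. By \eqref{frame} and \eqref{u2},
\[
Y_0=2q-2|\partial_\theta|\psi+\cO(\lambda^{4/5-}).
\]
The first equation in \eqref{wall} now gives $\dot m-Y_0=b_1+\cO(\lambda^{4/5-})$.

The components of $u$ orthogonal to $e_r$ belong to $\cO(\lambda^{-2/5})$, and $\cH\in\cO(\lambda^{-1})$. Modulo $\cO(\lambda^{4/5-})$, we therefore have on the wall
\[
\phi\equiv\tfrac12q\log m+Kq+\psi+\varphi_*(\gamma(s)),\qquad
t|u|^2\equiv\frac tm\bigl(q-|\partial_\theta|\psi\bigr)^2,\qquad t\cH\equiv0.
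\]
Differentiate the first relation and substitute $\dot m=2q-2|\partial_\theta|\psi+b_1$. The terms in $q|\partial_\theta|\psi$ cancel, and Lemma~\ref{line} allows us to replace $K$ by $K_t$. We obtain
\[
t\mathcal B\equiv t\Bigl(\tfrac12\dot q\log m+K_t\dot q+\dot\psi+\frac{q^2+qb_1}{2m}\Bigr).
\]
Expand about $(q_0,m_0)$. The term of order zero vanishes by \eqref{flux}. The linear term is $t$ times the left side of the second equation in \eqref{wall}, so it equals $b_2$. The remainder belongs to $\cO(\lambda^{6/5-})$. Thus $t\mathcal B=b_2+\cO(\lambda^{4/5-})$.
\end{proof}

\subsection{The fixed point}
\begin{proof}[Proof of Proposition~\ref{approx}]
We smooth the sources at a small scale, solve the smoothed equation, and recover \eqref{flaterr}.

\step{Step 1. Smoothing.}
Use $\log t$ as the time coordinate and, near the wall, $\log(\rho^2/\lambda^2)$ in place of $S$. The domains of the sources are then covered, with bounded overlap, by unit boxes in which the fields $\cD$ are uniformly equivalent to coordinate derivatives. On the $i$th box, $\lambda$ is comparable to a constant $\lambda_i$.

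Put $\eta=1/(12d+12)$. Divide a source by its weight and localize it by a partition of unity. Extend each piece across the boundary, apply a smooth Fourier cutoff at frequency $\lambda_i^{-\eta}$, and localize again to a slightly larger box. Summing and restoring the weight defines a linear operator $\Pi$ with
\begin{equation}\label{Pi}
\|\Pi\bff\|_{k+j}\le C_{k,j}\|\lambda^{-\eta j}\bff\|_k,\qquad
\|\lambda^{-\eta j}(\bff-\Pi\bff)\|_k\le C_{k,j}\|\bff\|_{k+j}.
\end{equation}

\step{Step 2. An invariant compact set.}
For $t_2\le t_1/2$, let $\mathcal M(\bff)=\Pi\bigl(\zeta(t/t_2)\mathcal N(\bff)\bigr)$. Lemma~\ref{gain} and \eqref{Pi} give
\[
\|\mathcal M(\bff)\|_{k+d+1}\le\lambda(t_2)^{1/12}\,C_k'(\|\bff\|_{k+d}).
\]
Put $R_k=R$ for $k\le d+1$, and choose $t_2$ so that $\lambda(t_2)^{1/12}C_0'(R)\le R$. For $k\ge1$, define $R_{k+d+1}=C_k'(R_{k+d})$. Then $\mathcal M$ preserves the set
\[
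\{\bff:\|\bff\|_k\le R_k\text{ for all }k\}.
\]
This set is convex, and it is compact for smooth convergence on compact subsets of $\{t>0\}$. The map $\mathcal M$ is continuous on it. Indeed, the uniform bounds give dominated convergence in the time integrals and in the $L^p$ norms of the Poisson sources. They also give convergence of $b_1,b_2$ in the weight $\lambda^{1/2}$, for which Lemma~\ref{walllem} holds with the same proof.

The Schauder--Tychonoff theorem gives a fixed point $\bff$. For $t\le t_2$,
\[
\mathcal E(\bff)=\bff-\mathcal N(\bff)=(\Pi-1)\bigl(\zeta(t/t_2)\mathcal N(\bff)\bigr),
\]
which is flat by \eqref{Pi}.

\step{Step 3. The equations.}
The first, second, third and seventh components of $\mathcal E$ show that $\dot{\hat X}-\chi u$ is flat. With the fourth component, $\dot X-u$ is flat. Since $\dv u$ is flat, so is $\dot h$. Consequently $h-\tilde h$ and $\partial_t\Psi_t$ are flat. Put $\bar X=X\circ\Psi_t$ and $\bar\phi=\phi\circ\Psi_t$. Then \eqref{phi}, \eqref{moser} and the flatness of $\mathcal B$ on $\partial M$ give \eqref{flaterr}. The remaining properties were checked in the construction.
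\end{proof}

\section{Linear energies and removal of the error}\label{s4}
The Lagrangian form of \eqref{euler} is $\cF(X,p)=0$, where
\[
\cF=(\cF_1,\cF_2,\cF_3)=\bigl(\ddot X\cdot dX+dp,\ \ X^*dx/\mu-1,\ \ (p-\sigma\cH)|_{\partial M}\bigr).
\]
For vector fields $U,Z$ on $M$, acting as derivations, put
\[
g(U,Z)=UX\cdot ZX,\qquad\kappa(U,Z)=U\dot X\cdot ZX,\qquad U_n=g(U,n).
\]
On the boundary, put $\fa=-\partial_np-\sigma|\mathrm{II}|^2$, where $\mathrm{II}$ is the second fundamental form. The symbols $n,\nabla_\Gamma,\Delta_\Gamma,dA$ refer to the metric $g$. In this section $\partial^I$ denotes ordinary derivatives in time and in fixed charts of $M$.

Suppose that $(\bar X,\bar p)$ is smooth on $(0,t_1]\times M$, that $\cF(\bar X,\bar p)$ is flat, and that
\begin{gather}
|\partial^I\bar X|+|\partial^I\bar p|\le C_It^{-2(1+|I|)},\label{H1}\\
|\kappa|_g\le\frac Ct,\qquad\fa\ge1,\qquad|\partial_t\fa|\le\frac{C\fa}t,\qquad\sigma|\nabla_\Gamma\kappa(n,n)|^2\le\frac{C\fa}{t^2}.\label{H2}
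\end{gather}

\begin{proposition}\label{correct}
There are $t_0>0$ and a flat $z$ such that $\cF((\bar X,\bar p)+z)=0$ on $(0,t_0]\times M$.
\end{proposition}

We abbreviate $\cF(z)=\cF((\bar X,\bar p)+z)$ and write $|\cdot|_k$ for the $C^k([0,t_0]\times M)$ norm. Flat functions extend by zero to negative times, so interpolation and smoothing estimates for them are uniform in $t_0$. Call a flat $z$ \emph{admissible} if $|z|_d\le1$ and $|\partial^Iz|\le t^A$ for $|I|\le4$. The integer $d\ge4$ is fixed below. By \eqref{H1}, if $A$ is large and $t_0$ is small, then \eqref{H2} persists for admissible $z$, with new constants and $\fa\ge1/2$. Also $|\cF_2|\le1/2$.

\subsection{The linearized equations}
Let $(X,p)=(\bar X,\bar p)+z$ with $z$ admissible. Following \cite{L1}, write a variation as $w=(UX,Up+\pi)$. On the boundary let $U_\top$ be the tangential part of $U$, and put $\mathcal AU=\fa U_n-\sigma\Delta_\Gamma U_n$. We use
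\[
\partial_t^2(UX)=\ddot UX+2\dot U\dot X+U\ddot X,\qquad
\delta\cH=U_\top\cH-\Delta_\Gamma U_n-|\mathrm{II}|^2U_n.
\]
These give
\[
D\cF\,w=\bigl(g(\ddot U,\cdot)+2\kappa(\dot U,\cdot)+d\pi+\mathcal L_U\cF_1,\ \ \dv_\mu((1+\cF_2)U),\ \ \pi-\mathcal AU+U_\top\cF_3\bigr).
\]
We solve the system
\begin{equation}\label{lin}
g(\ddot U,\cdot)+2\kappa(\dot U,\cdot)+d\pi=f_1,\qquad\dv_\mu U=f_2,\qquad\pi|_{\partial M}-(1+\cF_2)\mathcal AU=f_3,
\end{equation}
and denote the resulting $w$ by $R(z)f$. Then
\begin{equation}\label{quad}
D\cF(z)R(z)f=f+\bigl(\mathcal L_U\cF_1,\ \dv_\mu(\cF_2U),\ U_\top\cF_3+\cF_2\mathcal AU\bigr).
\end{equation}
The error is bilinear in $\cF(z)$ and $w$.

\begin{lemma}\label{tame}
There are $d$ and $L$ with the following property. If $z$ is admissible and $f$ is smooth and vanishes for $t\le\delta$, then \eqref{lin} has a unique smooth solution vanishing for $t\le\delta$, and
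\begin{equation}\label{tameest}
|R(z)f|_k\le C_k\delta^{-L(k+1)}\bigl(|f|_{k+d}+|z|_{k+d}|f|_d\bigr)\qquad\text{for all }k\ge0.
\end{equation}
\end{lemma}
\begin{proof}
The constant $L$ may increase during the proof, but it never depends on $k$. By \eqref{H1}, the chain rule and interpolation, the derivatives of order $i$ of all coefficients are bounded for $t\ge\delta$ by
\[
c_i=C_i\delta^{-L(i+1)}(1+|z|_{i+3}).
\]
Subtract from $U$ the gradient of a Dirichlet solution with source $f_2$, for a fixed metric with volume form $\mu$. Subtract from $\pi$ an extension of the remaining boundary datum. This reduces the problem to $f_2=f_3=0$, with a loss allowed by \eqref{tameest}.

\step{Step 1. The basic estimate.}
Let $\mathcal Z$ be the space of $L^2$ fields with $\dv_\mu Z=0$ whose normal trace is in $H^1(\partial M)$ if $\sigma>0$, and in $L^2(\partial M)$ if $\sigma=0$. Define
\[
\mathsf g(U,Z)=\int_Mg(U,Z)\mu,\quad\mathsf k(U,Z)=2\int_M\kappa(U,Z)\mu,\quad
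\mathsf b(U,Z)=\int_{\partial M}\bigl(\fa U_nZ_n+\sigma\nabla_\Gamma U_n\cdot\nabla_\Gamma Z_n\bigr)dA.
\]
Since $Z_n\,dA=(1+\cF_2)\,\iota_Z\mu$ on $\partial M$, the weak form of \eqref{lin} is
\begin{equation}\label{weak}
\mathsf g(\ddot U,Z)+\mathsf k(\dot U,Z)+\mathsf b(U,Z)=\mathsf F(Z)+\mathsf B(Z),\qquad Z\in\mathcal Z,
\end{equation}
with $\mathsf F(Z)=\int f_1(Z)\mu$ and $\mathsf B=0$. For later use we allow any $\mathsf B$ that is bounded with respect to $\mathsf b$ and vanishes for $t\le\delta$.

For a time-independent field $Z$ we have $\partial_tZ_n=\kappa(n,n)Z_n$. Hence \eqref{H2} implies that the bilinear forms $\mathsf k$ and $\dot{\mathsf g}$ have norm at most $C/t$ relative to $\mathsf g$. Likewise, $\dot{\mathsf b}$ has norm at most $C/t$ relative to $\mathsf b$. Let $E=\mathsf g(\dot U,\dot U)+\mathsf b(U,U)$. Testing with $\dot U$ gives
\[
\frac d{dt}\bigl(E-2\mathsf B(U)\bigr)\le\frac CtE+2\bigl(\|\mathsf F\|+\|\dot{\mathsf B}\|\bigr)E^{1/2},
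\]
where the norms are dual to $\mathsf g$ and $\mathsf b$, respectively. Moreover, $\|\mathsf B(t)\|\le\int_0^t(t/t')^C\|\dot{\mathsf B}(t')\|\,dt'$. Integrating, we obtain for all $N\ge N_0$
\begin{equation}\label{basic}
[U]:=\sup_tt^{-N}E^{1/2}\le\frac CN\sup_tt^{1-N}\bigl(\|\mathsf F\|+\|\dot{\mathsf B}\|\bigr).
\end{equation}
The constants $C$ and $N_0$ depend only on \eqref{H2}.

\step{Step 2. Time and tangential derivatives.}
Choose finitely many fixed smooth fields $T$ on $M$, tangent to $\partial M$. We require that they span all directions in the interior and include the tangential coordinate fields in boundary charts, after cutoff. Let $\mathcal L_T$ act on $U$ as the Lie derivative of the two-form $\iota_U\mu$. This preserves the divergence constraint and commutes with the normal trace.

The field $U_{j,I}=\partial_t^j\mathcal L^IU$ satisfies \eqref{weak} with commutators on the right. They are obtained from the Leibniz rule, by differentiating the coefficients of $\mathsf g,\mathsf k,\mathsf b$. We put the terms coming from $\mathsf g$ and $\mathsf k$ into $\mathsf F$, and those coming from $\mathsf b$ into $\mathsf B$. Suppose that $i\ge1$ derivatives fall on the form and the remaining ones produce $U_{j',I'}$. The contribution to \eqref{basic} is then at most
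\[
\delta^{-L}c_{i+1}\bigl([U_{j',I'}]+[U_{j'+1,I'}]\bigr).
\]
The quantity $[U_{j,I}]$ itself appears only when a single time derivative falls on $\mathsf g$ or $\mathsf b$. These terms are $j\dot{\mathsf g}(\dot U_{j,I},\cdot)$ in $\mathsf F$ and $j\dot{\mathsf b}(U_{j,I},\cdot)$ in $\dot{\mathsf B}$. By Step~1 they contribute at most $Cj[U_{j,I}]/N$. Fix $k$ and take $N=N_1(k+1)$ with $N_1$ large and independent of $k$. These terms are then absorbed for all $j\le k$.

Put $E(j,l)=\max_{|I|=l}[U_{j,I}]$. For $j+l\le k$ we have proved
\begin{equation}\label{rec}
E(j,l)\le C_k\delta^{-N-L}|f|_{j+l}+C_k\delta^{-L}\sum c_{i+1}E(j',l').
\end{equation}
The sum is over $i\ge1$ and $(j',l')$ with $j'+l'\le j+l-i+1$ and $j'+2l'<j+2l$.

For $l=0$ these estimates hold for Galerkin approximations in $\mathcal Z$. They give a solution $U\in C^\infty([0,t_0];\mathcal Z)$, which is unique by \eqref{basic}. Applying \eqref{basic} to difference quotients along the flows of the fields $T$ justifies the tangential derivatives inductively. In particular, $U$ is smooth in the interior.

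\step{Step 3. Normal derivatives.}
Take boundary coordinates in which $\partial M=\{y^3=0\}$. The constraint expresses $\partial_3U^3$ through $U$ and its tangential derivatives. Testing \eqref{weak} with compactly supported fields shows that $g(\ddot U,\cdot)+2\kappa(\dot U,\cdot)-f_1$ is exact. The $(3,1)$ and $(3,2)$ components of its exterior derivative give, for $V=\partial_3(\dot U^1,\dot U^2)$,
\[
g'\dot V+2\kappa'V=H.
\]
Here $g',\kappa'$ are the restrictions to the surfaces $y^3=\text{const}$. The source $H$ is linear in $df_1$, $\dot U$, $\ddot U$ and the first tangential derivatives of $\dot U,\ddot U$. Since $\kappa'$ and $\dot g'$ have norm at most $C/t$ relative to $g'$, integration in time gives
\[
\sup_tt^{-N}\bigl(\|V\|_{L^2}+\|\dot V\|_{L^2}\bigr)\le C\delta^{-L}\sup_tt^{-N}\|H\|_{L^2}.
\]
Differentiate this equation and the constraint. We obtain a recursion of the form \eqref{rec} for the weighted $L^2$ norms of $(\dot U,\ddot U)$ with $j$ time, $l$ tangential and $m\ge1$ normal derivatives. Each term on its right has a smaller value of $j+2l+3m$. The case $m=0$ is given by Step~2, with one more time derivative.

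\step{Step 4. Summation and the pressure.}
Both recursions end after $O(k+1)$ steps. A step that uses $c_{i+1}$ lowers the total order by at least $i-1$. The accumulated power of $\delta^{-1}$ is therefore $O(k+1)$. The products of norms of $z$ and $f$ are bounded by the bracket in \eqref{tameest}, by interpolation and $|z|_d\le1$. Sobolev embedding gives the required bound for $U$.

Write the exact form in Step~3 as $-d\pi$. By \eqref{weak}, $\pi-(1+\cF_2)\mathcal AU$ is orthogonal to every boundary flux with total integral zero. It is thus constant on $\partial M$, and we normalize the constant to be zero. The gradient and the boundary value of $\pi$ give its estimate, which proves \eqref{tameest}.
\end{proof}

\subsection{The iteration}
\begin{proof}[Proof of Proposition~\ref{correct}]
Let $\Theta_n=\Theta_0^{(3/2)^n}$ and $\delta_n=\Theta_n^{-1/(6L+6)}$, where $L$ is fixed in \eqref{crude} below. We take $\Theta_0$ large and $t_0=\delta_0$. Put $\zeta_n(t)=1-\zeta(t/\delta_n)$. Let $\Pi_n$ be a standard smoothing operator on $[0,t_0]\times M$ at frequency $\Theta_n$. Starting from $z_0=0$, define
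\[
w_n=-R(z_n)\bigl(\zeta_n\cF(z_n)\bigr),\qquad z_{n+1}=z_n+\zeta_n(2t)\,\Pi_nw_n.
\]
The function $z_{n+1}$ vanishes for $t\le\delta_n/2$, and hence for $t\le2\delta_{n+1}$. The cutoff $\zeta_n(2t)$ equals one on the support of $w_n$. All constants below are independent of $n$ and $\Theta_0$.

\step{Step 1. High norms.}
Suppose that $z_0,\dots,z_n$ are admissible. After enlarging $L$ and $d$ once, Lemma~\ref{tame} gives
\begin{equation}\label{crude}
|\cF(z_n)|_k+|w_n|_k\le C_k\delta_n^{-L(k+1)}(1+|z_n|_{k+d}).
\end{equation}
Since $|\Pi_nw|_{k+d}\le C_k\Theta_n^d|w|_k$, it follows that
\[
1+|z_{n+1}|_{k+d}\le C_k\Theta_n^{d+(k+d+1)/6}(1+|z_n|_{k+d}).
\]
We iterate, using $\prod_{i<n}\Theta_i\le\Theta_n^2$ and $C_k^n\le C_k'\Theta_n$. This yields
\begin{equation}\label{high}
|z_n|_{k+d}+|\cF(z_n)|_k+|w_n|_k\le C_k\Theta_n^{3d+2+k/2}.
\end{equation}
Put $\epsilon_n=|\cF(z_n)|_0$. Interpolating between $C^0$ and $C^{8j}$, and then using \eqref{tameest}, we find exponents $D_j$ with
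\begin{equation}\label{mid}
|\cF(z_n)|_j+|w_n|_j+|z_{n+1}-z_n|_j\le C_j\Theta_n^{D_j}\epsilon_n^{7/8}.
\end{equation}

\step{Step 2. The new error.}
Suppose also that $z_{n+1}$ is admissible. Then $\cF(z_{n+1})$ is the sum of four terms.
\begin{itemize}[leftmargin=*]
\item The uncorrected part is $(1-\zeta_n)\cF(z_n)=(1-\zeta_n)\cF(0)$. It is $O(\Theta_n^{-N})$ for all $N$, by flatness.
\item The smoothing error is $D\cF(z_n)[\zeta_n(2t)(\Pi_n-1)w_n]$. It is $O(\Theta_n^{-N})$ for all $N$, by \eqref{high} and $|(\Pi_n-1)w|_2\le C_k\Theta_n^{2-k}|w|_k$.
\item The bilinear error in \eqref{quad} and the Taylor remainder are both bounded by a fixed power of $\Theta_n$ times $\epsilon_n^{7/4}$, by \eqref{mid}.
\end{itemize}
Thus, for a fixed $D\ge D_d$ and every $N$,
\begin{equation}\label{newton}
\epsilon_{n+1}\le C\Theta_n^D\epsilon_n^{7/4}+C_N\Theta_n^{-N}.
\end{equation}

\step{Step 3. Convergence.}
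Let $\nu=8(D+A+1)$. Flatness gives $\epsilon_0\le\Theta_0^{-\nu}$ for large $\Theta_0$. If $\epsilon_i\le\Theta_i^{-\nu}$ for $i\le n$, then \eqref{mid} gives $|z_{i+1}-z_i|_d\le2^{-i-1}(\delta_i/2)^A$. This difference is supported in $t\ge\delta_i/2$, so $z_{n+1}$ is admissible. Then \eqref{newton} gives $\epsilon_{n+1}\le\Theta_{n+1}^{-\nu}$, and the induction closes.

Next, \eqref{newton} improves any bound $\epsilon_n=O(\Theta_n^{-\nu'})$ with $\nu'\ge\nu$ to the exponent $\frac76\nu'-\frac23D\ge\nu'+1$. Hence $\epsilon_n=O(\Theta_n^{-N})$ for all $N$. By \eqref{mid}, $z_n$ converges in $C^\infty([0,t_0]\times M)$. The limit is flat and solves $\cF(z)=0$.
\end{proof}

\section{Construction and terminal limits}\label{s5}
\subsection{The exact solution}
\begin{proof}[Construction for Theorem~\ref{main}]
Take $\bar X,\bar\phi$ from Proposition~\ref{approx}, and set $\bar p=\frac12|\dot{\bar X}|^2-\dot{\bar\phi}$. Then
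\[
\ddot{\bar X}\cdot d\bar X+d\bar p=\partial_t(\dot{\bar X}\cdot d\bar X-d\bar\phi),
\]
so $\cF(\bar X,\bar p)$ is flat by \eqref{flaterr}. The bound \eqref{H1} follows from $\rho^2\ge t^2$. Since $t\dot{\bar X}\in\cO(\lambda)$, we have $|\kappa|_g\le C/t$ and $|\nabla_\Gamma\kappa(n,n)|\le C/(t\rho)$. It remains to compute $\fa$.

On the wall, \eqref{coords} gives
\[
\bar X=\gamma(s)+\sqrt{m_0}\,e_r+\cO(\lambda^{7/5}),\qquad n=-e_r+\cO(\lambda^{2/5}),\qquad|\mathrm{II}|^2\in\cO(\lambda^{-2}).
\]
Also $-\partial_n\bar p=\ddot{\bar X}\cdot n$ up to a flat term. By \eqref{q0},
\[
\fa=\frac{a_*\lambda}{4t^2}\bigl(1+\cO(\ell^{-1/2})\bigr)\qquad\text{on }\partial_-M.
\]
Near the outer surface, \eqref{phi} gives $t\bar p=-\cG[t\dot q_0]+\cO(\lambda^{3/5})$. Therefore
\[
\fa=\frac1{2t\ell^{3/2}}\bigl(\partial_n\cG[c]+\cO(\ell^{-1/2})\bigr)\qquad\text{on }\partial_+M,
\]
where $\partial_n\cG[c]$ is evaluated on $\partial\Omega_*$. The function $\cG[c]$ is negative, harmonic off $\gamma$, and zero on $\partial\Omega_*$. Hopf's lemma gives $\partial_n\cG[c]>0$. These two formulas prove \eqref{H2} for small $t$.

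Proposition~\ref{correct} now gives an exact solution, which we again denote by $X$, with $X-\bar X$ flat. The inverse of $\bar X(t,\cdot)$ is Lipschitz with a constant bounded by a power of $1/t$. Hence $X(t,\cdot)$ is an embedding for small $t$. By Kelvin's theorem, the integral of $\dot X\cdot dX-\alpha$ over any loop in $M$ is constant in time. By \eqref{flaterr} it tends to zero as $t\to0$. So $\alpha$ is the circulation form of $X$.

The collapsing solution is $X(T-t,\cdot)$. Time reversal changes the sign of the velocity, so we apply the construction to $-\alpha$ and $-B_*$. This solution contracts the meridians by \eqref{frame}.
\end{proof}

\subsection{Vorticity, energy and necessity}
\begin{proof}[Completion of the proof of Theorem~\ref{main}]
In the first three steps we keep the reversed time. The exact solution satisfies \eqref{coords} and \eqref{frame}, since it differs from $\bar X$ by a flat term.

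\step{Step 1. Geometry.}
By \eqref{coords}, the wall is a graph with $a=\sqrt{m_0}\,(1+\cO(\lambda^{2/5}))$. Together with \eqref{q0}, this gives $a/\lambda\to a_*$ smoothly. The bound $t\dot X\in\cO(\lambda)$ gives smooth convergence of $X$ on $\{S>0\}$. The limit $X_*=\hat X(0,\cdot)\circ\Psi_0$ is the identity outside $\cU$. The vorticity is the push-forward of $d\alpha$, so part (i) follows.

\step{Step 2. Vorticity.}
Combining \eqref{Adef} and \eqref{frame}, we obtain
\begin{equation}\label{cauchy}
\omega\circ X=\frac{A_1}\varrho\bigl(e_r+\cO(\rho^{2/5})\bigr)+2\varrho A_2\bigl(e_\theta+\cO(\rho^{2/5})\bigr)+2A_3\bigl(\tau+\cO(\rho^{2/5})\bigr).
\end{equation}
Each $A_i$ differs from its wall trace by $\cO(\rho^2)$. By \eqref{coords}, we may replace $\varrho$ and the labels $\theta,s$ by the Eulerian coordinates, with a relative error in $\cO(\rho^{2/5})$. Therefore
\[
\omega=w_\perp e_r/r+\cO(r^{-3/5}).
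\]
The fluid fills the region $r\ge a=\lambda(a_*+o(1))$ of the tube, and $\omega$ is bounded outside the tube. This proves \eqref{vort}.

If $w_\perp\equiv0$, then $A_1\in\cO(\rho^2)$, and \eqref{cauchy} gives $\omega=w_\parallel\tau+\cO(r^{2/5})$. This expansion can be differentiated:
\[
\nabla\omega=\frac{\partial_\theta w_\parallel}r\,\tau\otimes e_\theta+O(r^{-3/5}).
\]
This proves \eqref{grad}. The bounds are uniform in $t$, so they pass to $\omega_*$.

\step{Step 3. Energy.}
The field $V_*=\beta_*+\nabla\varphi_*$ is bounded and $\omega_*=O(1/r)$ is integrable. Hence the equations for its divergence and curl hold across $\gamma$ in distributions. By \eqref{beta},
\[
V^0=f_0\tau+\nabla\varphi_*(\gamma(s)).
\]
Since the $d\theta$ component of $\alpha$ vanishes on the wall, $\partial_\theta f_0=w_\perp$.

Extend all fields by zero, and put $v_c=\mathbf 1_{\Omega_t\cap\cU}\,q_0e_r/r$. By \eqref{u}, \eqref{Gexp} and \eqref{q0}, the difference $v-v_c-V_*$ is
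\[
O(\ell^{-1/2}r^{-1/2}+\lambda^{3/5}r^{-1})\quad\text{in }\Omega_t\cap\cU,
\]
and it tends to zero in $L^2$ outside the tube. Thus $v-v_c\to V_*$ in $L^2(\R^3)$. The field $v_c$ tends to zero locally uniformly off $\gamma$. Its energy per unit length is
\[
\pi q_0^2\bigl(\log(1/\lambda)+O(1)\bigr)\longrightarrow\pi c^2/2=e,
\]
uniformly in $s$. Hence $\frac12|v_c|^2dx\rightharpoonup e\,ds|_\gamma$, and $v_c\rightharpoonup0$ in $L^2$. The cross term therefore vanishes in the limit, which proves \eqref{energy}.

\step{Step 4. Necessity of \eqref{circ}.}
Let $X$ be any smooth solution with circulation form $\alpha$ that contracts the meridians as $t\uparrow T$. The circulation
\[
\Gamma(S,s)=\int_\T\partial_tX\cdot\partial_\theta X\,d\theta=\int_\T\alpha(\partial_\theta)\,d\theta
\]
is smooth and independent of time. By the Cauchy--Schwarz inequality,
\[
\Gamma^2\le C\bigl(S+\eta(t)\bigr)\int_\T|\partial_tX|^2\,d\theta,\qquad\eta(t)\to0.
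\]
The sum of the kinetic energy and $\sigma|\partial\Omega_t|$ is conserved, so $\int_M|\partial_tX|^2\mu$ is bounded. Fatou's lemma gives $\iint S^{-1}\Gamma^2\,dS\,ds<\infty$. Hence $\Gamma(0,\cdot)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $\int_\T w_\perp\,d\theta=-\partial_s\Gamma(0,s)$, which vanishes under \eqref{circ}. Conversely, $\alpha=\chi f\,ds$ has $w_\perp=\partial_\theta f$. The form $\alpha=\frac12\chi Sf\,d\theta$ has $w_\perp=0$ and $w_\parallel=f$. This proves (i).

For (ii), fix a nonconstant $f(\theta)$. Take $\alpha=\chi S^jf\,ds$ if $k=2j$, and $\alpha=\chi S^{j+1}f\,d\theta$ if $k=2j+1$. By \eqref{cauchy}, $\omega\in\cO(\rho^{k-1})$, so $|\nabla^i\omega|\le C\rho^{k-1-i}$ for all $i$. This gives the upper bounds.

For the lower bound, fix $s$, let $y$ range over the normal plane, and put $Q(y)=(|y|^2-a_*^2)^jf(\theta)$. By \eqref{coords} and \eqref{cauchy}, the fields $\lambda^{1-k}\omega(t,\gamma(s)+\lambda y)$ converge smoothly on compact subsets of $\{|y|>a_*\}$. The limit is $\nabla Q\times\tau$ for even $k$ and $2(j+1)Q\tau$ for odd $k$. If all its derivatives of order $k$ vanished, $Q$ would be a polynomial. Its homogeneous part of degree zero, $(-a_*^2)^jf(\theta)$, would then be constant, a contradiction. Hence $\|\nabla^k\omega\|_{L^\infty}\ge c'/\lambda$ for some $c'>0$.

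For (iii), choose the bump functions to be invariant. Average Bogovskii's operator, $\Pi$ and $\Pi_n$ over the symmetry group, which is compact and acts by isometries. The map $\mathcal M$ is then equivariant, and we take the fixed point among invariant sources. The iteration in Section~\ref{s4} preserves invariance by the uniqueness in Lemma~\ref{tame}. An axisymmetric velocity that is invariant under the reflections has no swirl.
\end{proof}

\end{document}
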